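\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GOE}{GOE}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Mat}{Mat}

\title{A short proof of the Sum of Squares lower bound\\ for the Sherrington--Kirkpatrick Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh, Jeronimo, Jones, Potechin and Rajendran proved that, for some $\delta>0$, the degree-$n^\delta$ Sum of Squares relaxation does not improve on the spectral bound for the Sherrington--Kirkpatrick Hamiltonian. We give a short, self-contained proof that works for every $\delta<1/10$.

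The proof goes through a deterministic theorem: a well-conditioned correlation matrix with small off-diagonal entries is close to the second moment matrix of a high-degree pseudoexpectation. We replace each spin by a three-valued variable that is close to a sign and has the first four moments of a Gaussian. Positivity then reduces to the diagonal dominance of one explicit matrix. No graph matrices or trace computations are needed.
\end{abstract}

\section{Introduction}

A certification algorithm must output a bound that is valid on every input. On random inputs, the best bounds we can certify efficiently are often far from the true optimum. Lower bounds against the Sum of Squares (SoS) hierarchy are a main source of evidence that such gaps are inherent, and the Sherrington--Kirkpatrick (SK) model is a basic test case.

Write $W\sim\GOE(n)$ if $W=(A+A\tp)/\sqrt2$, where $A$ is an $n\times n$ matrix of independent standard Gaussians. The SK problem is to compute
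\[
\OPT(W)=\max_{x\in\{\pm1\}^n}x\tp Wx .
\]
By the Parisi formula \cite{Tal06}, $\OPT(W)\approx1.526\,n^{3/2}$ with high probability (w.h.p.). The largest eigenvalue of $W$ certifies only the bound $(2+o(1))n^{3/2}$.

Ghosh, Jeronimo, Jones, Potechin and Rajendran \cite{GJJPR20} showed that SoS does no better, even at degree $n^\delta$. This is the first of the main SoS lower bounds in Rajendran's dissertation \cite[Section 4.1 and Chapter 5]{Raj22}. The proof expands a pseudocalibrated moment matrix into graph matrices and bounds their norms. It then recursively removes the large terms, called spiders, and repairs the constraints broken by truncation. This leaves a natural question.

\begin{center}
\emph{Is there a direct reason why SoS cannot beat the spectral bound for the SK model?}
\end{center}

\subsection{Main results}

We give a direct proof of the theorem, with an explicit exponent.

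\begin{theorem}\label{thm:sk}
Fix $0<\delta<1/10$. W.h.p.\ over $W\sim\GOE(n)$, there is a degree-$n^\delta$ pseudoexpectation $\pE$ on $\{\pm1\}^n$ with $\pE[x\tp Wx]\ge(2-o(1))\,n^{3/2}$.
\end{theorem}

Randomness is used only to supply a good degree-$2$ solution. The rest is the following deterministic statement.

\begin{theorem}[Lifting]\label{thm:lift}
Fix $K\ge1$ and $\eta>0$, and let $n$ be sufficiently large. Let $2\le D\le n^{1/5}$ be an integer, and let $M$ be a symmetric $n\times n$ matrix with unit diagonal such that
\[
K^{-1}I\preceq M\preceq KI
\qquad\text{and}\qquad
\eps:=\max_{i\ne j}|M_{ij}|\le\frac{n^{-2/5}}{D\log^5 n}.
\]
Then there is a degree-$D$ pseudoexpectation $\pE$ on $\{\pm1\}^n$ such that, for every symmetric matrix $A$,
\[
\bigl|\pE[x\tp Ax]-\ip{A}{M}\bigr|\le\eta\,n\,\|A\| .
\]
\end{theorem}

The earlier proof of Theorem~\ref{thm:sk} passes through lower bounds for the Planted Affine Planes and Planted Boolean Vector problems. We bypass those two statements and do not reprove them. Nor do we treat the dissertation's results on matrix concentration and on other planted problems.

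\subsection{Our approach}

We first build a signed measure on vectors $y\in\Omega^n$, where $\Omega\subset\R$ has three points, and at the end we put $x_i=\operatorname{sign}(y_i)$. The set $\Omega$ carries a distribution $\nu$ with two atoms near $\pm1$ and one rare, distant atom. The distant atom raises the fourth moment to its Gaussian value $3$ while hardly affecting the second.

To give $y$ the covariance $M$, we reweight $\nu^n$ by the density ratio of $N(0,M)$ to $N(0,I)$, expanded in powers of $M-I$ and truncated. The result is a signed measure on $\Omega^n$, so the Boolean constraints on $x$ hold exactly.

To prove positivity, we write the moment matrix in a Hermite basis for $N(0,M)$. Its generating function is the Gaussian one times a correction factor. Since $\nu$ matches four moments, each coordinate enters the correction only at order five or higher. Since $|\Omega|=3$, we need only basis polynomials of order at most two in each coordinate. The inequality $2+2<5$ is what makes the matrix that remains diagonally dominant.

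The third atom is essential to this argument. Our estimates have a parameter $\theta$ that is at least $\sqrt\eps$, hence at least about $n^{-1/4}$ for the SK model, and they require $n\theta^5\to0$. A uniform sign matches only three Gaussian moments, and the corresponding requirement $n\theta^4\to0$ fails.

\subsection{Related work}

Montanari and Sen \cite{MS16} obtained the degree-$2$ lower bound from a rescaled projector onto the top eigenvectors, and we start from the same matrix. Degree $4$ was settled by Kunisky and Bandeira \cite{KB19} and by Mohanty, Raghavendra and Xu \cite{MRX20}. The idea of a deterministic lifting theorem is from \cite{MRX20}. Kunisky \cite{Kun20} proved one for higher degrees, which preserves $M$ exactly under more intricate incoherence conditions, and reached degree $6$ for the SK model. We also follow \cite{Kun20} in mixing the projector with the identity. To our knowledge, the argument of \cite{GJJPR20} is the only earlier proof at degree $n^{\Omega(1)}$.

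Several other ingredients have precedents. Truncating a density ratio is in the spirit of pseudocalibration \cite{BHKKMP16}, and the series we truncate is Kibble's multivariate form of Mehler's formula \cite{Kib45}. Checking positivity only on a complement of the constraint ideal parallels the null space argument of \cite{GJJPR20} and the multiharmonic polynomials of \cite{Kun20}. Matching Gaussian moments by quadrature is standard in statistical query lower bounds \cite{DKS17}. Diakonikolas, Karmalkar, Pang and Potechin \cite{DKPP24} proved SoS lower bounds for moment-matching distributions, at degree below $\sqrt{\log n}$, using graph matrices. Their Appendix~D sketches a route to the SK model through approximately Boolean solutions. Our proof uses none of these SoS lower bounds.

\subsection{Organization of the proof}

Section~\ref{sec:prelim} fixes notation and constructs $\nu$. Section~\ref{sec:candidate} defines the signed measure and bounds the correction factor. Section~\ref{sec:psd} proves positivity and Theorem~\ref{thm:lift}. Section~\ref{sec:sk} deduces Theorem~\ref{thm:sk}.

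\section{Technical preliminaries}\label{sec:prelim}

\begin{definition}
A degree-$D$ pseudoexpectation on $\{\pm1\}^n$ is a linear functional $\pE$ on real polynomials in $x$ of degree at most $D$ such that $\pE[1]=1$, $\pE[(x_i^2-1)f]=0$ whenever $\deg f\le D-2$, and $\pE[f^2]\ge0$ whenever $\deg f\le D/2$.
\end{definition}

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\ip AM=\operatorname{tr}(AM)$, and $\gamma_\Sigma$ for the density of $N(0,\Sigma)$. For a multi-index $\alpha$, let $|\alpha|=\sum_i\alpha_i$ and $\alpha!=\prod_i\alpha_i!$, and let $[c^\alpha]f$ be the coefficient of $c^\alpha$ in the power series $f$.

We write $f\ll g$ if $|[c^\alpha]f|\le[c^\alpha]g$ for all $\alpha$. This relation is preserved by sums, products and partial derivatives.

\paragraph{The three-point distribution.}

\begin{lemma}\label{lem:nu}
For every $\tau>0$, there is a probability distribution $\nu$ on a three-element set $\Omega\subset\R\setminus\{0\}$ whose first four moments are those of $N(0,1)$ and which satisfies $\E_{y\sim\nu}(|y|-1)^2\le5/\tau$.
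\end{lemma}

\begin{proof}
Let $p(y)=y^3-3y-\tau(y^2-1)$. Since $p(-1)=2$ and $p(1)=-2$, this cubic has three distinct real roots, and they are nonzero since $p(0)=\tau$. Let $\Omega$ be the set of roots and let $(\ell_\omega)_{\omega\in\Omega}$ be its quadratic Lagrange basis. For $g\sim N(0,1)$, put $\nu(\omega)=\E\,\ell_\omega(g)$.

A polynomial $f$ of degree at most $4$ equals $\sum_\omega f(\omega)\ell_\omega$ plus $p$ times an affine function. As $\E\,p(g)=\E\,gp(g)=0$, we get $\E f(g)=\sum_\omega\nu(\omega)f(\omega)$. The choices $f=1$ and $f=\ell_\omega^2$ show that $\nu$ is a probability distribution, and the choices $f=y^k$ give its moments.

Finally, on $\Omega$ we have $(|y|-1)^2\le|y^2-1|=|y^3-3y|/\tau$. By Cauchy--Schwarz, $\E_\nu|y|^3+3\,\E_\nu|y|\le\sqrt3+3<5$.
\end{proof}

\paragraph{Parameters.}
In Sections~\ref{sec:prelim}--\ref{sec:psd} we assume the hypotheses of Theorem~\ref{thm:lift} and take $\nu$ from Lemma~\ref{lem:nu} with $\tau=100/\eta^2$. Implicit constants depend only on $K$ and $\eta$. Set
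\[
\theta=\frac{n^{-1/5}}{\log n},\qquad T=\lceil D\log^2n\rceil .
\]
For large $n$, the hypotheses give
\begin{equation}\label{eq:params}
n\theta^5=o(1),\qquad D\theta=o(1),\qquad T\eps\le\theta^2/4 .
\end{equation}

The function $\phi(u)=\E_{y\sim\nu}\,e^{uy-u^2/2}$ is entire, so its Taylor coefficients are bounded by a constant $C\ge1$. By moment matching, $\phi(u)=1+O(u^5)$ near $0$. Hence
\begin{equation}\label{eq:phi}
\phi\ll\bar\phi,\qquad\text{where}\qquad\bar\phi(u)=1+C\sum_{k\ge5}u^k .
\end{equation}
For $0\le u\le1/2$ we have $\bar\phi(u)=1+O(u^5)$, $\bar\phi'(u)=O(u^4)$ and $\bar\phi''(u)=O(u^3)$.

\section{The candidate solution}\label{sec:candidate}

\subsection{A truncated density ratio}

Let $B=M-I$ and $M_z=I+zB$. For $f:\Omega^n\to\R$ and $z$ near $0$, define
\[
\cL_z[f]=\E_{y\sim\nu^n}\left[f(y)\,\frac{\gamma_{M_z}(y)}{\gamma_I(y)}\right].
\]
This is analytic in $z$. Our candidate is its Taylor polynomial of degree $T$, evaluated at $z=1$:
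\[
\cL[f]=\sum_{s=0}^T[z^s]\,\cL_z[f].
\]
Thus $\cL$ is a linear functional on functions on $\Omega^n$.

We test $\cL$ against the Hermite polynomials $\psi_\alpha$ generated by
\[
\Psi_c(y)=\exp\Bigl(c\tp M^{-1}y-\tfrac12c\tp M^{-1}c\Bigr)=\sum_\alpha c^\alpha\psi_\alpha(y).
\]
Each $\psi_\alpha$ has degree at most $|\alpha|$. The correction factor is
\[
F(c)=\cL[\Psi_c].
\]
It would be identically $1$ if $\cL$ were the expectation under $N(0,M)$. The next lemma, which is all we need to know about $\cL$, compares $F$ with the product
\[
\bar F(c)=\prod_{i=1}^n\bar\phi(c_i+\theta).
\]

\begin{lemma}\label{lem:major}
For all $|\alpha|\le2D$, we have $\bigl|[c^\alpha](F-1)\bigr|\le2\,[c^\alpha](\bar F-1)$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:major}}

Consider the function
\[
H_z(c)=\E_{y\sim\nu^n}\left[\frac{\gamma_{M_z}(y-c)}{\gamma_I(y)}\right]=\sum_{s\ge0}z^sH^{(s)}(c),
\]
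which is jointly analytic in $(z,c)$ near $0$. We bound $H^{\le T}=\sum_{s\le T}H^{(s)}$, and then show that $F$ is very close to it.

\paragraph{The main term.}
We have $H^{(0)}(c)=\prod_i\phi(c_i)$. The Gaussian density satisfies the heat equation $\partial_z\gamma_{M_z}=\Delta\gamma_{M_z}$ with $\Delta=\frac12\sum_{i,j}B_{ij}\partial_i\partial_j$, as one sees from its Fourier transform. Hence $H^{(s)}=\Delta^sH^{(0)}/s!$.

Let $\Phi(c)=\prod_i\bar\phi(c_i)$ and $\partial=\sum_i\partial_i$. By \eqref{eq:phi} and $|B_{ij}|\le\eps$, for $0\le s\le T$,
\[
H^{(s)}\ll\frac{\eps^s}{2^ss!}\,\partial^{2s}\Phi\ll4^{-s}\,\frac{\theta^{2s}}{(2s)!}\,\partial^{2s}\Phi .
\]
The second step uses $(2s)!/(2^ss!)=1\cdot3\cdots(2s-1)\le s^s\le T^s$ and \eqref{eq:params}. Taylor's formula gives $\bar F=\sum_{k\ge0}\theta^k\partial^k\Phi/k!$, a sum of series with nonnegative coefficients. Since $H^{(0)}(0)=\Phi(0)=1$, we conclude that
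\begin{equation}\label{eq:H}
H^{\le T}-1\ll\bar F-1,\qquad\text{and}\qquad H^{(s)}\ll4^{-s}\bar F\quad\text{for }s\le T .
\end{equation}

\paragraph{The truncation error.}
Put $t=M^{-1}c$, so that $\Psi_c(y)=e^{\ip ty-t\tp Mt/2}$. Completing the square gives $e^{\ip ty}\gamma_\Sigma(y)=e^{t\tp\Sigma t/2}\gamma_\Sigma(y-\Sigma t)$. With $\Sigma=M_z=M+(z-1)B$, this yields
\[
\cL_z[\Psi_c]=e^{(z-1)t\tp Bt/2}\,H_z\bigl(c+(z-1)Bt\bigr).
\]
Fix $|\alpha|\le2D$ and extract the coefficient of $c^\alpha$:
\[
[c^\alpha]\cL_z[\Psi_c]=\sum_{|\beta|\le|\alpha|}P_\beta(z)\,[c^\beta]H_z,
\qquad
P_\beta(z)=[c^\alpha]\Bigl(e^{(z-1)t\tp Bt/2}\bigl(c+(z-1)Bt\bigr)^\beta\Bigr).
\]
Note that $P_\beta(1)$ is $1$ if $\beta=\alpha$ and $0$ otherwise.

Only the term of order $(|\alpha|-|\beta|)/2$ in the exponential series can contribute to $P_\beta$. So $P_\beta$ comes from a product of at most $2D$ polynomials in $(z,c)$, each affine in $z$. Each factor has coefficients of total absolute value $O(n^2)$, because $\|B\|,\|M^{-1}\|\le K$. Hence $P_\beta(z)=\sum_{j\le2D}P_{\beta,j}z^j$ with $|P_{\beta,j}|\le n^{O(D)}$.

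Now $[c^\alpha]F$ is the sum of $P_{\beta,j}[c^\beta]H^{(s)}$ over all $\beta,j,s$ with $j+s\le T$. By the values of $P_\beta(1)$, the same sum over all $\beta,j,s$ with $s\le T$ equals $[c^\alpha]H^{\le T}$. The two sums differ in $n^{O(D)}$ terms, all with $T-2D<s\le T$. Also, $[c^\beta]\bar F\le\theta^{-|\beta|}\bar\phi(2\theta)^n\le n^{O(D)}$ by \eqref{eq:params}. So \eqref{eq:H} and the choice of $T$ give, for large $n$,
\[
\bigl|[c^\alpha](F-H^{\le T})\bigr|\le4^{-(T-2D)}\,n^{O(D)}\le\theta^{10D}.
\]
Every Taylor coefficient of $\bar\phi(u+\theta)-1$ is at least $\theta^5$, so $\theta^{10D}\le[c^\alpha](\bar F-1)$. Together with the first part of \eqref{eq:H}, this proves the lemma. \qed

\section{Proving PSD-ness}\label{sec:psd}

\subsection{Diagonal dominance}

\begin{lemma}\label{lem:psd}
We have $\cL[f^2]\ge0$ for every polynomial $f(y)$ of degree at most $D$.
\end{lemma}

Let $\cI=\{\alpha\in\{0,1,2\}^n:|\alpha|\le D\}$. For a power series $G(a,b)$ in $a,b\in\R^n$, let $\Mat(G)$ be the $\cI\times\cI$ matrix with entries $[a^\alpha b^\beta]G$. We derive the lemma from the following claim, which is proved right afterwards.

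\begin{claim}\label{claim:dd}
If $G(a,b)=e^{\ip ab/K}F(a+b)$, then $\Mat(G)\succ0$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:psd}]
Since $\Psi_a\Psi_b=e^{a\tp M^{-1}b}\,\Psi_{a+b}$, the Gram matrix of the $\psi_\alpha$ is
\[
\bigl(\cL[\psi_\alpha\psi_\beta]\bigr)_{\alpha,\beta\in\cI}=\Mat\bigl(e^{a\tp Nb}\,G\bigr),
\qquad N=M^{-1}-I/K\succeq0 .
\]
Write $e^{a\tp Nb}=\sum_\kappa q_\kappa(a)q_\kappa(b)$, where $\kappa$ ranges over multi-indices and $q_\kappa(a)=(N^{1/2}a)^\kappa/\sqrt{\kappa!}$. The set $\cI$ is closed under decreasing coordinates. Therefore
\[
\Mat\bigl(q_\kappa(a)q_\kappa(b)G\bigr)=U_\kappa\Mat(G)\,U_\kappa\tp,
\]
where $U_\kappa(\alpha,\alpha')=[a^{\alpha-\alpha'}]q_\kappa$ if $\alpha'\le\alpha$ coordinatewise, and $0$ otherwise. Since $U_0=I$, Claim~\ref{claim:dd} shows that the Gram matrix is positive definite.

Let $V$ be the space of functions on $\Omega^n$ given by polynomials of degree at most $D$. On $\Omega$, the monomial $y_i^3$ equals a quadratic in $y_i$. So the monomials $y^\alpha$ with $\alpha\in\cI$ span $V$, and $\dim V\le|\cI|$. The functions $\psi_\alpha$ with $\alpha\in\cI$ lie in $V$, and they are linearly independent because their Gram matrix is nonsingular. Hence they form a basis of $V$, and the form $f\mapsto\cL[f^2]$ is positive definite on $V$.
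\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:dd}]
Write $\Mat(G)=G^0+R$, where $G^0=\Mat(e^{\ip ab/K})$ is diagonal with entries $K^{-|\alpha|}/\alpha!$. The matrix $R$ involves only coefficients of $F-1$ of degree at most $2D$. By Lemma~\ref{lem:major},
\[
|R_{\alpha\beta}|\le2\,[a^\alpha b^\beta]\,e^{\ip ab/K}\bigl(\bar F(a+b)-1\bigr).
\]
The series on the right has nonnegative coefficients, so we may bound a weighted row sum by substituting $b=(\theta,\dots,\theta)$. For $\alpha\in\cI$,
\begin{align*}
\sum_{\beta\in\cI}|R_{\alpha\beta}|\,\theta^{|\beta|}
&\le2\,[a^\alpha]\Bigl(\prod_ie^{\theta a_i/K}\,\bar\phi(a_i+2\theta)-\prod_ie^{\theta a_i/K}\Bigr)\\
&=2\,G^0_{\alpha\alpha}\,\theta^{|\alpha|}\Bigl(\prod_ir_{\alpha_i}-1\Bigr),
\qquad\text{where}\quad
r_k=\sum_{j=0}^k\binom kj\Bigl(\frac K\theta\Bigr)^j\bar\phi^{(j)}(2\theta).
\end{align*}
By the estimates following \eqref{eq:phi},
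\[
r_0=1+O(\theta^5),\qquad r_1=1+O(\theta^3),\qquad r_2=1+O(\theta).
\]
Every $\alpha_i$ is at most $2$, and at most $D$ of them are nonzero. So by \eqref{eq:params},
\[
\prod_ir_{\alpha_i}\le\exp\bigl(O(n\theta^5+D\theta)\bigr)=1+o(1),
\]
uniformly in $\alpha$. For large $n$ we get $\sum_\beta|R_{\alpha\beta}|\,\theta^{|\beta|-|\alpha|}<G^0_{\alpha\alpha}$ for all $\alpha\in\cI$.

Apply Gershgorin's theorem to $S^{-1}\Mat(G)S$, where $S=\operatorname{diag}(\theta^{|\alpha|})$. Every eigenvalue of $\Mat(G)$ has positive real part. Since $\Mat(G)$ is symmetric, it is positive definite.
\end{proof}

\subsection{Finishing the proof of the lifting theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We first compute the moments of degree at most $2$. By Lemma~\ref{lem:major} and \eqref{eq:params}, $F(0)=1+o(1)$ and, for $i\ne j$,
\[
\partial_iF(0)=O(\theta^4),\qquad\partial_i^2F(0)=O(\theta^3),\qquad\partial_i\partial_jF(0)=O(\theta^8).
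\]
Hence $\|\nabla F(0)\|=O(\sqrt n\,\theta^4)=o(1)$ and $\|\nabla^2F(0)\|=O(\theta^3+n\theta^8)=o(1)$. Differentiating the identity $\cL[e^{\ip ty}]=e^{t\tp Mt/2}F(Mt)$ at $t=0$ gives
\[
\cL[1]=F(0),\qquad\cL[y]=M\nabla F(0),\qquad\cL[yy\tp]=F(0)M+M\nabla^2F(0)M .
\]
So we may define $\pE=\cL/\cL[1]$, and
\begin{equation}\label{eq:moments}
\|\pE[y]\|=o(1),\qquad\|\pE[yy\tp]-M\|=o(1).
\end{equation}

Now put $x_i=\operatorname{sign}(y_i)$. Then $x_i^2=1$ everywhere on $\Omega^n$. Every function on $\Omega$ agrees with a quadratic, so a polynomial of degree at most $D/2$ in $x$ agrees on $\Omega^n$ with a polynomial of degree at most $D$ in $y$. By Lemma~\ref{lem:psd}, $\pE$ is a degree-$D$ pseudoexpectation in $x$.

The function $(x_i-y_i)^2=(|y_i|-1)^2$ also agrees on $\Omega$ with a quadratic in $y_i$, whose coefficients depend only on $\tau$. By \eqref{eq:moments} and $M_{ii}=1$, its value under $\pE$ is within $o(1)$ of its mean under $\nu$. With Lemma~\ref{lem:nu}, for large $n$,
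\[
\pE\|x-y\|^2\le6n/\tau,\qquad\pE\|x+y\|^2\le2\,\pE\|x\|^2+2\,\pE\|y\|^2\le5n .
\]
Since $D\ge2$, Lemma~\ref{lem:psd} gives the Cauchy--Schwarz inequality for quadratics in $y$. Thus, for symmetric $A$,
\[
\bigl|\pE[x\tp Ax-y\tp Ay]\bigr|=\bigl|\pE\ip{x-y}{A(x+y)}\bigr|\le\sqrt{30/\tau}\;n\|A\| .
\]
Finally, $|\pE[y\tp Ay]-\ip AM|\le o(n)\|A\|$ by \eqref{eq:moments}, and $\sqrt{30/\tau}<0.6\,\eta$.
\end{proof}

\section{The Sherrington--Kirkpatrick lower bound}\label{sec:sk}

We need only the following textbook facts. For the first two, see \cite[Chapter 2]{AGZ10}; for the third, see \cite[Chapter 2]{Wai19}.

\begin{fact}\label{fact:goe}
Let $W\sim\GOE(n)$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_n$.
\begin{enumerate}
\item W.h.p.\ $\|W\|\le3\sqrt n$. For every $\eta>0$ there is $\rho\in(0,1)$ such that w.h.p.\ $\lambda_{\lceil\rho n\rceil}\ge(2-\eta)\sqrt n$.
\item For every $m$, the top $m$ eigenvectors span a uniformly random $m$-dimensional subspace.
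\item For $0<t<1$, a chi-square variable with $k$ degrees of freedom satisfies $\Pr[\,|\chi_k^2/k-1|\ge t\,]\le2e^{-kt^2/8}$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:sk}]
Fix $\eta\in(0,1)$, take $\rho$ from Fact~\ref{fact:goe}, and let $m=\lceil\rho n\rceil$. Let $Q$ be $n/m$ times the orthogonal projector onto the top $m$ eigenvectors of $W$. Then $\operatorname{tr}Q=n$, and w.h.p.\ $\ip WQ\ge n\lambda_m\ge(2-\eta)n^{3/2}$.

For a fixed unit vector $u$, the variable $u\tp Qu$ has the law of
\[
\frac{(g_1^2+\dots+g_m^2)/m}{(g_1^2+\dots+g_n^2)/n},\qquad g\sim N(0,I).
\]
By Fact~\ref{fact:goe}, it is within $\log n/\sqrt n$ of $1$ with probability $1-n^{-\omega(1)}$. Take a union bound over the vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$. W.h.p., every entry of $Q-I$ is then at most $\log n/\sqrt n$ in absolute value.

Let $M=(1-\eta)Q+\Lambda$, where $\Lambda$ is the diagonal matrix that makes all $M_{ii}=1$. Then $\Lambda_{ii}=\eta+o(1)$ and $\operatorname{tr}\Lambda=\eta n$. The eigenvalues of $M$ lie in $[\eta/2,\,1+1/\rho]$, and its off-diagonal entries are at most $\log n/\sqrt n$ in absolute value. Since $\delta<1/10$, Theorem~\ref{thm:lift} applies with $D=\lceil n^\delta\rceil$ and $K=\max(2/\eta,\,1+1/\rho)$. It gives a degree-$D$ pseudoexpectation with
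\[
\pE[x\tp Wx]\ge(1-\eta)\ip WQ-\|W\|\operatorname{tr}\Lambda-\eta n\|W\|\ge(2-9\eta)\,n^{3/2}.
\]
This holds w.h.p.\ for every fixed $\eta$, and $D$ does not depend on $\eta$. Letting $\eta\to0$ slowly enough with $n$ completes the proof.
\end{proof}

\section{Future work}

The exponent $1/10$ comes from the condition $n\theta^5\to0$, where $\theta^2$ is about $D/\sqrt n$. The evidence of \cite{BKW20} suggests that the lower bound holds up to nearly linear degree. Reaching that range would require cancellations that our entrywise estimates ignore. It would also be interesting to find an equally short proof for Planted Affine Planes, where the constraints leave no room for a third atom.

\end{document}
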